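\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bbx}{\mathbf{X}}
\newcommand{\peaks}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Superconcentration and chaos by conditioning]{Superconcentration, chaos, and multiple peaks by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chatterjee relates three features of a Gaussian energy landscape: unusually small fluctuations of the maximum, instability of the maximizer under perturbation, and the presence of many nearly orthogonal near-maximizers. We give a short elementary proof of the whole theorem, including its two counterexamples. The equivalence of superconcentration and chaos comes from the law of total variance, with the same constants as in the original. We use no interpolation formula, semigroup, spectral expansion, or Gaussian tail inequality. We also give a short proof of the companion theorem that extremal fields are chaotic.
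\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
The idea of this paper is easiest to see in the directed polymer. Attach independent standard Gaussian weights to the points of $\zz^2$, and look for the heaviest up-right path with $n$ vertices that starts at the origin. Suppose that we are shown almost all of each weight, only an independent part of variance $\theta$ being withheld. Let $p_x$ be the conditional probability that the heaviest path visits $x$. The withheld noise at $x$, scaled to unit variance, has conditional covariance $\sqrt{\theta}\,p_x$ with the maximal weight. These noises are orthonormal, so the conditional variance of the maximal weight is at least $\theta\sum_x p_x^2$. But $\sum_x p_x^2$ is the mean number of vertices shared by the heaviest paths in two independent completions of the environment. Hence, if the maximal weight has variance $o(\theta n)$, these two almost identical environments have almost disjoint heaviest paths.

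The general setting is that of Chatterjee \cite{chatterjee08}. A \emph{field} is a centered Gaussian vector $\bbx=(X_i)_{i\in S}$, not identically zero, indexed by a finite set $S$ of \emph{sites}, such that $\pp(X_i\ne X_j)=1$ whenever $i\ne j$. Write
\[
R(i,j):=\cov(X_i,X_j), \qquad \sigma^2:=\max_{i\in S} R(i,i),
\]
\[
M:=\max_{i\in S}X_i,\qquad m:=\ee(M),\qquad v:=\var(M).
\]
With $\bbx'$ an independent copy of $\bbx$ and $t\ge 0$, denote by $I^t$ the almost surely unique maximizer of the perturbed field $\bbx^t:=e^{-t}\bbx+\sqrt{1-e^{-2t}}\,\bbx'$, and put
\[
q(t):=\ee\, R(I^0,I^t).
\]
Finally, for $\epsilon,\delta\ge 0$, let $\peaks(l,\epsilon,\delta)$ be the event that some set $A$ of $l$ sites satisfies
\[
R(i,j)<\epsilon \ \text{ for all distinct } i,j\in A, \qquad X_i\ge M-\delta \ \text{ for all } i\in A.
\]
The properties of interest concern a sequence of fields, whose index $n$ is attached to all of these symbols.

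\begin{defn}
A sequence of fields is \emph{superconcentrated} if $v_n=o(\sigma_n^2)$. It is \emph{chaotic} if $q_n(t_n)=o(\sigma_n^2)$ for some $t_n\to 0$.
\end{defn}

\begin{defn}
A sequence of fields has \emph{multiple peaks} if
\[
\pp(\peaks_n(l_n,\epsilon_n,\delta_n))\to 1
\]
for some $l_n\to\infty$, $\epsilon_n=o(\sigma_n^2)$ and $\delta_n=o(m_n)$. It has \emph{strong multiple peaks} if the same holds with the last requirement replaced by $\delta_n=o(\sigma_n)$.
\end{defn}

Our main purpose is to give a simpler proof of the following result, which is Theorem 1.8 of \cite{chatterjee08}.

\begin{thm}[Chatterjee]\label{main}
The following statements hold for sequences of fields.
\begin{enumerate}
\item[(i)] Superconcentration and chaos are equivalent.
\item[(ii)] Strong multiple peaks imply superconcentration.
\item[(iii)] If all covariances are nonnegative, chaos implies multiple peaks.
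\item[(iv)] Multiple peaks do not imply chaos, even if all covariances are nonnegative.
\item[(v)] Superconcentration does not imply strong multiple peaks, even if all covariances are nonnegative.
\end{enumerate}
\end{thm}

Let us compare our argument with the earlier ones. The proof of (i) in \cite{chatterjee08} has three stages. The identity $v=\int_0^\infty e^{-t}q(t)\,dt$ is derived by Gaussian interpolation, the function $q$ is shown to be nonnegative and decreasing, and its value at a fixed time is then extracted from the integral. Tsirelson's lectures \cite{tsirelson10} also proceed by interpolation and monotonicity, as do the analogs for first-passage percolation \cite{ads23} and Poisson functionals \cite{bo26}. Chatterjee's book \cite{chatterjee14} streamlines the argument through the spectral decomposition of the Ornstein--Uhlenbeck semigroup; see \cite[Section 2]{eldan20} for a brief account of the relevant Hermite expansion. Here none of this is needed. We fix one value of $t$, condition once, and apply the classical bounds
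\[
|\ee \nabla h|^2\le \var(h)\le \ee|\nabla h|^2 .
\]
These bounds do not conceal an interpolation: we prove both from the Cauchy--Schwarz inequality.

The ingredients of this argument have their own history. Realizing $(\bbx,\bbx^t)$ as two conditionally independent perturbations of one field is a device of Ledoux, used for monotonicity in \cite[Lemma 3.5]{chatterjee08}. The conditional forms of the two bounds are known in semigroup theory as the reverse and direct local Poincar\'e inequalities \cite[Section 4.7]{bgl14}. A splitting of the variance at a finite time, in combination with interpolation, appears in the work of Cordero-Erausquin and Ledoux \cite{cel12}; see also \cite{tanguy18}. We have not seen the three put together to prove (i). A more intuitive proof of this equivalence was requested in Open Problem 7 of \cite{chatterjee08}.

The original proofs of (ii), (iii) and (iv) contain fourth moment or deviation estimates, most of them based on the Gaussian concentration inequality. The original proof of (v) uses the joint limit law of the two largest order statistics and a variance bound obtained from hypercontractivity. For (ii), we keep Talagrand's idea of averaging over nearly orthogonal sites \cite[Section~8.3]{talagrand95}, but add a truncation that makes tail estimates unnecessary. For (iii), we keep Chatterjee's idea of using perturbed maximizers as peaks, but compute their mean depth exactly. The example for (iv) is replaced by a much simpler one. The example for (v) is Chatterjee's, except that we untie its two size parameters, after which the law of large numbers suffices.

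Ding, Eldan and Zhai \cite{dez15} removed the positivity assumption from (iii), and obtained exponentially many peaks, by a longer argument. Borrowing their idea of translating the Gaussian vector, we remove positivity in one further paragraph. We do not recover their count of peaks, nor the identity for $v$ and the monotonicity of $q$, none of which is part of Theorem \ref{main}.

The second main theorem of \cite{chatterjee08} gives a sufficient condition for chaos.

\begin{thm}[Chatterjee]\label{main2}
Suppose that $|S_n|\to\infty$ and that the sequence is extremal, meaning that $m_n/\sqrt{2\sigma_n^2\log|S_n|}\to 1$. Then it is chaotic.
\end{thm}

\noindent The original proof analyzes level sets of the field. We replace that analysis by a single exponential moment.

Section \ref{basic} proves the few standard facts that we use, so that no step depends on an outside reference. Theorem \ref{main} is proved in Section \ref{structure}, and Theorem \ref{main2} in Section \ref{extremal}. All the definitions are invariant under rescaling, and so \emph{we assume from now on that $\sigma^2=1$} unless we say otherwise. The symbols $|\cdot|$ and $\ip{\cdot}{\cdot}$, applied to vectors, denote the Euclidean norm and inner product, and $Z$ is always a standard Gaussian variable.

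\section{Elementary facts about Gaussian vectors}\label{basic}

\noindent\textbf{The maximum and its gradient.} We may write $X_i=\ip{a_i}{G}$, where $G$ is a standard Gaussian vector in some $\rr^d$ and the $a_i$ are distinct vectors of norm at most $1$. Then
\[
R(i,j)=\ip{a_i}{a_j},\qquad M=f(G),\quad \text{where } f(x):=\max_{i\in S}\ip{a_i}{x}.
\]
A maximum of finitely many affine functions is Lipschitz and differentiable almost everywhere. At a point of differentiability, its gradient equals that of any of the affine functions attaining the maximum, because their difference has a minimum there. In particular, $\nabla f(G)=a_{I^0}$ almost surely.

\vskip.1in
\noindent\textbf{Two bounds on the variance.} The upper bound below is the Gaussian Poincar\'e inequality \cite{chernoff81, chen82}, and the lower bound can be found in Cacoullos \cite{cacoullos82}. The proofs are classical as well.

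\begin{lmm}\label{two}
If $h:\rr^d\to\rr$ is Lipschitz, then
\[
|\ee\nabla h(G)|^2\le \var(h(G))\le \ee|\nabla h(G)|^2 .
\]
\end{lmm}

\noindent Taking $h=f$ shows that $v\le 1$.

\begin{proof}
For every unit vector $u$, integration by parts gives
\[
\ip{u}{\ee\nabla h(G)}=\cov(\ip{u}{G},h(G))\le \sqrt{\var(h(G))},
\]
which is the lower bound. For the upper bound, first let $d=1$. Let $Z'$ be an independent copy of $Z$, and $\varphi$ their density. Since $\ee(Z';Z'>s)=-\ee(Z;Z<s)=\varphi(s)$, the Cauchy--Schwarz inequality yields
\begin{align*}
\var(h(Z))&=\ee\biggl(\Bigl(\int_Z^{Z'}h'(s)\,ds\Bigr)^2;\ Z<Z'\biggr)\\
&\le \int h'(s)^2\,\ee(Z'-Z;\ Z<s<Z')\,ds=\int h'(s)^2\varphi(s)\,ds .
\end{align*}
For $d>1$, let $H$ consist of the first $d-1$ coordinates of $G$. By the case $d=1$ and induction,
\begin{align*}
\var(h(G))&=\ee\var(h(G)\mid H)+\var(\ee(h(G)\mid H))\\
&\le \ee\bigl[(\partial_d h(G))^2\bigr]+\sum_{k<d}\ee\bigl[\ee(\partial_k h(G)\mid H)^2\bigr],
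\end{align*}
and Jensen's inequality finishes the proof.
\end{proof}

\noindent\textbf{Two bounds on the mean.} If $(W_i)_{i\in S}$ are integrable random variables with $\ee (e^{W_i})\le 1$, and $J$ is any random site, then by Jensen's inequality
\begin{equation}\label{jensen}
\ee (W_J)\le \log \ee\sum_{i\in S}e^{W_i}\le \log|S|.
\end{equation}
The choice $W_i=mX_i-m^2/2$ gives the familiar estimate
\begin{equation}\label{upper}
m^2\le 2\log|S|.
\end{equation}
In the other direction, $M$ dominates a coordinate of variance $1$, so that $v\ge \ee(M-m)_+^2\ge \ee(Z-m)_+^2$. The last expression is a positive decreasing function of $m$. Thus $v>0$ and, as noted in \cite[Section 3.3]{chatterjee08},
\begin{equation}\label{lower}
v_n\to 0 \quad\Longrightarrow\quad m_n\to\infty .
\end{equation}

\section{Fluctuations, chaos, and peaks}\label{structure}
This section proves Theorem \ref{main}, with one subsection for each part. For each implication we state an inequality for a single field, deduce the limiting statement, and then prove the inequality.

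One coupling serves for both (i) and (iii). Fix $t\ge 0$, and put $\rho:=e^{-t}$ and $\theta:=1-\rho$. Let $G,G_1,G_2,\ldots$ be independent standard Gaussian vectors, let
\[
Y_k:=\sqrt{\rho}\,G+\sqrt{\theta}\,G_k,
\]
and let $J_k$ be the site that maximizes $\ip{a_i}{Y_k}$. For $j\ne k$, the vectors $Y_j$ and $Y_k$ are standard Gaussian, with cross-covariance $\rho$ times the identity. Therefore $(J_j,J_k)$ has the same law as $(I^0,I^t)$.

\subsection{Superconcentration and chaos are equivalent}
The following bounds are the same as those of \cite[Theorem 3.2]{chatterjee08}.

\begin{thm}\label{equiv}
For every $t\ge 0$ we have $q(t)\ge 0$ and
\[
(1-e^{-t})\,q(t)\le v\le 1-e^{-t}+e^{-t}q(t).
\]
\end{thm}

\noindent If $v_n\to 0$, the left inequality with $t_n=\sqrt{v_n}$ gives chaos. If $t_n\to 0$ and $q_n(t_n)\to 0$, the right inequality gives $v_n\to 0$. This is part (i).

\begin{proof}
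Let $b:=\ee(a_{J_1}\mid G)$. Given $G$, the sites $J_1$ and $J_2$ are independent and have the same law, so
\[
q(t)=\ee\ip{a_{J_1}}{a_{J_2}}=\ee|b|^2 .
\]
By the law of total variance,
\begin{equation}\label{total}
v=\ee\var(f(Y_1)\mid G)+\var(\ee(f(Y_1)\mid G)).
\end{equation}
As a function of $G_1$, the variable $f(Y_1)$ has gradient $\sqrt{\theta}\,a_{J_1}$. As a function of $G$, the variable $\ee(f(Y_1)\mid G)$ is Lipschitz and has gradient $\sqrt{\rho}\,b$, by dominated convergence. Lemma \ref{two}, applied to these two functions, gives
\[
\theta|b|^2\le \var(f(Y_1)\mid G)\le \theta,\qquad 0\le \var(\ee(f(Y_1)\mid G))\le \rho\,\ee|b|^2 .
\]
Substituting in \eqref{total} proves both inequalities.
\end{proof}

\subsection{Strong multiple peaks force superconcentration}
Peaks control the variance in the following way.

\begin{thm}\label{strong}
If $\pp(\peaks(l,\epsilon,\delta))\ge 1-\gamma$, then
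\[
\sqrt{v}\le \delta+\sqrt{1/l+\epsilon+\gamma}.
\]
\end{thm}

\noindent Under strong multiple peaks, every term on the right tends to zero. This is part (ii).

\begin{proof}
Let $U$ be the set of averages $l^{-1}\sum_{i\in A}a_i$, where $A$ runs over the sets of $l$ sites whose pairwise covariances are less than $\epsilon$. Each $u\in U$ satisfies $|u|^2\le 1/l+\epsilon$ and $\ip{u}{x}\le f(x)$ for all $x$. With the convention $\max\emptyset=-\infty$, define
\[
h(x):=\max\Bigl\{f(x)-\delta,\ \max_{u\in U}\ip{u}{x}\Bigr\}.
\]
Then $0\le f-h\le\delta$ everywhere, so $\sqrt v\le \delta+\sqrt{\var(h(G))}$. Also, $h$ is a maximum of affine functions whose gradients have norm at most $1$. On the event $\peaks(l,\epsilon,\delta)$, the maximum defining $h(G)$ is attained by some $u\in U$, and then $\nabla h(G)=u$ almost surely. By Lemma \ref{two},
\[
\var(h(G))\le \ee|\nabla h(G)|^2\le 1/l+\epsilon+\gamma. \qedhere
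\]
\end{proof}

\subsection{Chaos produces multiple peaks}
The peaks will be $J_1,\ldots,J_l$.

\begin{thm}\label{weak}
Suppose that all covariances are nonnegative and $m>0$. For all $l\ge 2$, $\epsilon,\delta>0$ and $\theta\in(0,1)$,
\[
1-\pp(\peaks(l,\epsilon,\delta))\le \frac{l\theta m}{\delta}+\binom{l}{2}\biggl(\frac{v}{\theta\epsilon}+\frac{4}{\theta^2m^2}\biggr).
\]
\end{thm}

\noindent For a chaotic sequence, $\theta_n:=\max\{v_n,1/m_n\}^{1/2}$ tends to zero, by (i) and \eqref{lower}. Take $\epsilon_n=\sqrt{\theta_n}$, $\delta_n=m_n\sqrt{\theta_n}$ and $l_n=\lfloor\theta_n^{-1/16}\rfloor$. The right side is then $O(l_n^2\sqrt{\theta_n})=o(1)$. This is part (iii).

\begin{proof}
Use the coupling with the given $\theta$. The three terms correspond to the three ways in which $\{J_1,\ldots,J_l\}$ can fail to be a set of $l$ peaks.

First, a site may be too low. Since $\ee(G\mid Y_k)=\sqrt{\rho}\,Y_k$ and $J_k$ is a function of $Y_k$, we have $\ee (X_{J_k})=\sqrt{\rho}\,m$. So the nonnegative variable $M-X_{J_k}$ has mean $(1-\sqrt\rho)m\le\theta m$, and it exceeds $\delta$ with probability at most $\theta m/\delta$.

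Second, two sites may be too correlated. For $j\ne k$, the nonnegative variable $R(J_j,J_k)$ has mean $q(t)\le v/\theta$, so it is at least $\epsilon$ with probability at most $v/(\theta\epsilon)$.

Third, two sites may coincide. (This is not covered by the second case when some variances are below $\epsilon$.) Given $Y_j$, the variable $\xi:=\ip{a_{J_j}}{Y_k}$ has mean $\rho f(Y_j)$ and variance at most $1-\rho^2$. Hence $\ee(\xi)=\rho m$ and $\var(\xi)\le \rho^2v+1-\rho^2\le 1$. Thus $f(Y_k)-\xi$ has mean $\theta m$ and standard deviation at most $2$. It vanishes when $J_j=J_k$, which by Chebyshev's inequality has probability at most $4/(\theta m)^2$.
\end{proof}

Positivity entered only in the second step. The next bound is not needed for Theorem \ref{main}, but it shows that the assumption can be dropped, as was first proved in \cite{dez15}. The use of a translation comes from Lemma 2.2 of that paper.

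\begin{prop}\label{abs}
For every field and every $t>0$,
\[
\ee|R(I^0,I^t)|\le 4\sqrt{\frac{v}{1-e^{-t}}}.
\]
\end{prop}

\noindent Consequently, Theorem \ref{weak} holds without positivity if $v/(\theta\epsilon)$ is replaced by $4\epsilon^{-1}\sqrt{v/\theta}$, and the peaks then satisfy $|R(i,j)|<\epsilon$. To deduce multiple peaks, take $\epsilon_n=\theta_n^{1/4}$ and keep the other parameters as before.

\begin{proof}
Let $h$ be convex and Lipschitz with $\ee h(G)=0$, and let $|u|\le 1$. Convexity gives $\pm\ip{\nabla h(x)}{u}\le h(x\pm u)-h(x)$. Using this, a change of variables, and the Cauchy--Schwarz inequality, we get
\begin{align*}
\ee|\ip{\nabla h(G)}{u}|&\le \sum_{\pm}\ee|h(G\pm u)|\\
&=\sum_\pm\ee\bigl(|h(G)|\,e^{\pm\ip{u}{G}-|u|^2/2}\bigr)\le 2\sqrt{e\var(h(G))}.
\end{align*}
Now condition on $G$ and $G_2$. Apply the inequality with $u=a_{J_2}$ to $f(Y_1)-\ee(f(Y_1)\mid G)$, regarded as a function of $G_1$. Taking expectations and using \eqref{total},
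\[
\sqrt\theta\;\ee|R(J_1,J_2)|\le 4\,\ee\sqrt{\var(f(Y_1)\mid G)}\le 4\sqrt v. \qedhere
\]
\end{proof}

\subsection{Multiple peaks can occur without chaos}
Both counterexamples are built from independent variables. Much is known about their maximum, but the following soft statement is enough.

\begin{lmm}\label{iid}
For every $n\ge 2$ there is $k_n\ge n$ such that the field of $k_n$ independent standard Gaussian variables satisfies
\[
\pp(\peaks(n,1/n,1/n))\ge 1-1/n.
\]
\end{lmm}

\noindent By Theorem \ref{strong}, the variance $w_n$ of the maximum of this field tends to zero.

\begin{proof}
Let $\mu_k$ be the expected maximum of $k$ independent standard Gaussian variables. For fixed $n$, \eqref{upper} gives $\mu_{n^j}=O(\sqrt{j})$, so the increments $\mu_{n^{j+1}}-\mu_{n^j}$ cannot all exceed $n^{-3}$. Choose $k$ with $\mu_{nk}-\mu_k\le n^{-3}$, put $k_n:=nk$, and divide the sites into $n$ blocks of size $k$. Each block maximum falls short of the overall maximum by a nonnegative amount with mean at most $n^{-3}$. By Markov's inequality, all $n$ shortfalls are at most $1/n$ with probability at least $1-1/n$.
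\end{proof}

To prove (iv), let $Z,g_1,\ldots,g_{k_n}$ be independent standard Gaussian variables, and consider the field with the $2k_n$ coordinates
\[
g_1,\ \ldots,\ g_{k_n},\qquad g_1+Z,\ \ldots,\ g_{k_n}+Z .
\]
Its covariances are nonnegative, $\sigma_n^2=2$, and $M_n=\max_i g_i+Z_+$. Thus $v_n\ge\var(Z_+)>0$, and by (i) the sequence is not chaotic. On the other hand, with probability at least $1-1/n$, some $n$ of the uncorrelated coordinates $g_i$ lie within $1/n+Z_+$ of $M_n$. Since $k_n\to\infty$, we have $m_n\to\infty$, and therefore $\pp(\peaks_n(n,1/n,\sqrt{m_n}))\to 1$. So the sequence has multiple peaks.

\subsection{Superconcentration can occur without strong multiple peaks}
Following \cite[Section 3.5]{chatterjee08}, take an array $(g_{ri})$ of independent standard Gaussian variables and select one entry from each row. We use $k_n$ columns and $N$ rows, where $N=N(n)$ is chosen below. For $\pi:\{1,\ldots,N\}\to\{1,\ldots,k_n\}$, let
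\[
X_\pi:=\frac{1}{\sqrt N}\sum_{r=1}^N g_{r\pi(r)}.
\]
Then $R(\pi,\pi')$ is the fraction of rows in which $\pi$ and $\pi'$ agree, so $R\ge 0$ and $\sigma_n^2=1$. The maximum is $N^{-1/2}$ times the sum of the row maxima. Hence $v_n=w_n\to 0$, whatever $N$ may be.

Now fix $n$. The gap between the two largest entries of a row is almost surely positive. Choose $c>0$ such that it is less than $c$ with probability less than $1/4$. By the law of large numbers, we can choose $N>64/c^2$ such that, with probability at least $1/2$, at most $N/4$ rows have gap less than $c$.

On this event, any $\pi,\pi'$ with $R(\pi,\pi')<1/2$ disagree in at least $N/4$ rows whose gap is at least $c$. In each such row, one of the two misses the row maximum by at least $c$. Therefore
\[
(M-X_\pi)+(M-X_{\pi'})\ge \frac{c\sqrt N}{4}>2 .
\]
It follows that $\pp(\peaks_n(2,1/2,1))\le 1/2$ for every $n$, whereas strong multiple peaks would make this probability tend to $1$. This proves (v), and with it Theorem \ref{main}.

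\section{Chaos in extremal fields}\label{extremal}
Theorem \ref{main2} also follows from an inequality for a single field.

\begin{thm}\label{ext}
Suppose that $m>0$, and let
\[
\beta:=\frac{2+\sqrt{2\log|S|-m^2}}{m}.
\]
Then for every $t>0$,
\[
\ee\bigl(R(I^0,I^t)^2\bigr)\le \frac{\beta^2}{1-e^{-2t}}.
\]
\end{thm}

\noindent Note that $\beta$ is well defined by \eqref{upper}. Under the hypotheses of Theorem \ref{main2}, we have $m_n\to\infty$ and $\beta_n\to 0$. Taking $t_n=\beta_n$ gives $q_n(t_n)\to 0$, which is chaos.

As in \cite[Section 5]{chatterjee08}, we subtract from the fresh noise its component along the old maximizer. This lowers the variance at the sites that are correlated with $I^0$. Instead of sorting the sites by height and by overlap, we enter the saving directly into \eqref{jensen}.

\begin{proof}
Write $\rho=e^{-t}$, $s=\sqrt{1-\rho^2}$, $I=I^0$, $J=I^t$ and $r_j=R(I,j)$. Given $\bbx$, the variable $X_j'-r_jX'_I$ is centered Gaussian with variance
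\[
R(j,j)-2r_j^2+r_j^2R(I,I)\le 1-r_j^2 .
\]
Define
\[
W_j:=\Bigl(m\rho X_j-\frac{m^2\rho^2}{2}\Bigr)+\Bigl(ms(X_j'-r_jX_I')-\frac{m^2s^2(1-r_j^2)}{2}\Bigr).
\]
Integrating first over $\bbx'$ and then over $\bbx$, we find that $\ee (e^{W_j})\le 1$. Put $z:=ms\,(\ee (r_J^2))^{1/2}$. Since $\ee(\rho X_J+sX_J')=m$ and $\ee((X'_I)^2)\le 1$, it follows from \eqref{jensen} and the Cauchy--Schwarz inequality that
\[
\log|S|\ge \ee (W_J)=\frac{m^2}{2}-ms\,\ee(r_JX_I')+\frac{z^2}{2}\ge \frac{m^2}{2}-z+\frac{z^2}{2}.
\]
Thus $(z-1)^2\le 1+2\log|S|-m^2$, and so $z\le m\beta$, as claimed.
\end{proof}

\section{Remaining questions}
The arguments above leave two quantitative matters unsettled.
\begin{enumerate}
\item Theorem \ref{weak} takes a union bound over pairs, and so yields at most polynomially many peaks in $1/v$. Is there an equally short route to the exponential count of \cite{dez15}?
\item Under positivity, $\ee|R(I^0,I^t)|\le v/(1-e^{-t})$. Is the square root in Proposition \ref{abs} necessary for general fields?
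\end{enumerate}

\end{document}
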